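\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\toto}{\twoheadrightarrow}

\title{Oscillating Intermediate Growth via Finite $2$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Kassabov and Pak on
groups of oscillating intermediate growth, in a stronger form.  Given a
Grigorchuk group of intermediate growth and any subexponential
function~$f$ which outgrows it, we construct a group whose growth function
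is eventually below~$f$, reaches $f/2$ infinitely often, and infinitely
often returns to the growth of the Grigorchuk group, up to a factor which
tends to infinity as slowly as one likes.  The construction proceeds by
extensions with kernel of order two, each of which can at most double the
size of a ball.
\end{abstract}

\maketitle

\section{Introduction}

A group of intermediate growth need not grow at the same pace on all
scales.  This has been known since the work of Grigorchuk~\cite{Gri}, and
it raises the question of how well the oscillations can be controlled.
Kassabov and Pak~\cite{KP} answered it for a wide class of functions
$$
f_1 \, \ge \, f_2 \, \ge \, g_1 \, \ge \, g_2\,,
$$
where $g_2$ is the growth function of a Grigorchuk group~$\bG_\om$.  They
constructed a group whose growth function eventually stays between $g_2$
and~$f_1$, and visits both $[g_2,g_1]$ and $[f_2,f_1]$ infinitely often.

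The hard part of their theorem is to rise above $f_2$ without
crossing~$f_1$.  In~\cite{KP} this is achieved by estimating balls in wreath
products built from the groups $\mathrm{PSL}_2(\zz/N\zz)$, with the help of
the Bourgain--Gamburd expansion theorem~\cite{BG} and the distribution of
primes modulo~$4$.  The estimates impose a technical inequality on the
functions.

The purpose of this paper is to prove the theorem without any such
estimates.  The inequality then disappears, together with all regularity
assumptions, and the upper interval shrinks to $[f_1/2,f_1]$.  The precise
statement is Main Theorem~\ref{t:main}.  Here is what it says for the first
Grigorchuk group (see Example~\ref{ex:first}).

\begin{cor}\label{c:first}
Suppose that $\mu(n)=o(n)$, and that $\mu(n)\ge n^{0.77}$ for large~$n$.
Then some finitely generated group has a growth function $h$ such that
$h(n)<e^{\mu(n)}$ for all large~$n$, while each of the inequalities
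$$
h(n) \, \ge \, \tfrac12\, e^{\mu(n)}
\qquad \text{and} \qquad
h(n) \, < \, \exp\bigl(n^{0.768}\bigr)
$$
holds for infinitely many~$n$.
\end{cor}

Oscillating growth also appears in the work of Brieussel~\cite{Bri}, who
prescribed the upper and lower growth exponents, and of Bartholdi and
Erschler~\cite{BE2} and Zheng~\cite{Zhe}, who realized large classes of
functions as growth functions.  The last two results control the growth at
every radius, which ours does not.  They require sharp volume estimates for
permutational wreath products, and they hold up to a constant factor in the
argument or in the exponent.  As stated, they therefore do not contain the
theorem of~\cite{KP}, in which $g_1$ may exceed the growth of an arbitrary
$\bG_\om$ by an arbitrarily slowly growing factor.

We keep the general plan of~\cite{KP}: the group is a limit of extensions
of~$\bG_\om$ with finite kernel.  The new ingredient is to take these
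kernels to be $2$-groups and to build them one chief factor at a time.  The
growth function then moves in steps so small that it cannot jump over the
interval $[f_1/2,f_1)$.

\smallskip

In Section~\ref{s:main} we state the Main Theorem and derive from it the
theorem of Kassabov and Pak.  Notation is fixed in Section~\ref{s:def}.
Sections~\ref{s:limits} and~\ref{s:gri} contain three lemmas of a standard
kind, with full proofs.  In Section~\ref{s:proof} we deduce the Main Theorem
from Main Lemma~\ref{l:main}, which is proved in Section~\ref{s:lemma}.
Section~\ref{s:gen} extends the result to other base groups, and
Section~\ref{s:fin} discusses the sources of the argument and some
questions.

\section{The Main Theorem}\label{s:main}

\subsection{The statement}
A function $f:\nn\to\rr_{>0}$ is \emph{subexponential} if
$\log f(n)=o(n)$.

\begin{thm}[Main Theorem]\label{t:main}
Let $\bG_\om$ be a Grigorchuk group of intermediate growth, and let $\ga$ be
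its growth function in the standard generators.  Suppose that
$f,g:\nn\to\rr_{>0}$ satisfy $\ga=o(f)$ and $\ga=o(g)$, and that $f$ is
subexponential.  Then there is a group $\Ga$ generated by four involutions
whose growth function $h$ satisfies:
\begin{enumerate}[\upshape(1)]
\item $h(n)<f(n)$ for all large $n$,
\item $h(n)\ge f(n)/2$ for infinitely many $n$,
\item $h(n)<g(n)$ for infinitely many $n$,
\item $h(n)\ge \ga(n)$ for all $n$.
\end{enumerate}
\end{thm}

By (1) and~(4), the group $\Ga$ has intermediate growth.  Other generating
sets of $\bG_\om$ are covered by Theorem~\ref{t:gen}.

To state the result of Kassabov and Pak, recall that they call $f$
\emph{admissible} when it is subexponential and both $f(n)$ and
$n/\log f(n)$ increase.  They write $f^*$ for the inverse of the latter
function.

\begin{thm}[{\cite[Theorem~2.3]{KP}}]\label{t:KP}
With $\ga$ as above, assume the following about
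$f_1,f_2,g_1,g_2:\nn\to\nn$\,:
\begin{enumerate}[\upshape(i)]
\item $f_1$ and $f_2$ are admissible,
\item $f_2^3=o(f_1)$,
\item $f_1/g_1$ is increasing,
\item $g_2\le \ga$,
\item $\ga=o(g_1)$,
\item for every $C>0$, all sufficiently large $n$ satisfy
$$
\exp\left[\frac{\log g_1(n)}{Cn^2}\,
f_1^*\left(\frac{n}{C\log g_1(n)}\right)\right]
\, > \, \frac{C f_2^*(Cn)}{n^2}\,.
$$
\end{enumerate}
Then some finitely generated group has a growth function $h$ such that
$h<f_1$ eventually, $h>f_2$ infinitely often, $h<g_1$ infinitely often, and
$h\ge g_2$ everywhere.
\end{thm}

\begin{proof}[Proof, given Theorem~\ref{t:main}]
The function $f_1$ is subexponential by~(i).  By~(iii) we have
$g_1=O(f_1)$, so (v) gives $\ga=o(f_1)$.  Apply Theorem~\ref{t:main} with
$f=f_1$ and $g=g_1$.  It remains to note that
$f_2(n)\le f_2(n)^3<f_1(n)/2$ for large~$n$ by~(ii), and that $g_2\le\ga$
by~(iv).
\end{proof}

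Condition~(vi) was not used.  In particular, this proves the conjecture
of~\cite[\S 11.6]{KP} that it can be relaxed.

\subsection{Examples}
Let $\ga$ be the growth function of the first Grigorchuk group.
Bartholdi~\cite{Bar} showed that $\ga(n)\le\exp(Cn^{\alpha_0})$ for some
$C>0$, where $\alpha_0=0.7674\ldots$

\begin{ex}\label{ex:first}
The choice $f(n)=e^{\mu(n)}$ and $g(n)=\exp(n^{0.768})$ gives
Corollary~\ref{c:first}.
\end{ex}

\begin{ex}
Take $f(n)=\exp(n^\beta)$ with $\alpha_0<\beta<1$, and $g(n)=n\ga(n)$.  Then
$\log_n\log h(n)$ has upper limit~$\beta$, and the same lower limit as
$\log_n\log\ga(n)$.  As $\beta$ varies we obtain a continuum of pairwise
inequivalent oscillating growth functions.
\end{ex}

\subsection{A sketch of the proof}
Suppose we have an extension of $\bG_\om$ with finite kernel, whose growth
is below~$f$.  Its growth is $O(\ga)$, and so is below $g$ at some large
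radius~$r$.  Now take a finite $2$-group $P$ which satisfies the relations
of $\bG_\om$ of length at most~$2r$, but whose growth reaches $f$ at a
larger radius.  Form the diagonal products of the current group with the
quotients of $P$ along a chief series.  All of them have the same ball of
radius~$r$, and from one to the next the growth function at most doubles.
We stop just before it reaches~$f$, and repeat.

\section{Definitions and notation}\label{s:def}

\subsection{Growth}
We write $\nn=\{1,2,\ldots\}$.  For a group $H$ with a given finite
symmetric generating set, $\ga_H(n)$ is the number of elements of word
length at most~$n$.  The growth is \emph{exponential} if
$\ga_H(n)\ge\lambda^n$ for some $\lambda>1$ and all large~$n$.

Let $V=\{1,b,c,d\}$ be the Klein four-group, let $a$ have order~$2$, and put
$$
\cG \, = \, \langle a\rangle * V .
$$
Denote by $B(n)$ the ball of radius $n$ in~$\cG$ with respect to $a,b,c,d$.
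Quotients of $\cG$ are always taken with the images of these generators.
For a normal subgroup $K$ of~$\cG$ we abbreviate $v_K=\ga_{\cG/K}$.  Thus
$v_K(n)$ is the number of cosets of $K$ which meet~$B(n)$.

Elements of the wreath product $H\wr\zz_2=\zz_2\ltimes(H\times H)$ are
written $(\sigma;h_0,h_1)$.  The generator $\xi$ of $\zz_2$ exchanges the
two copies of~$H$.

\subsection{Finite $2$-groups}\label{ss:two}
A group is \emph{residually-$2$} if each nontrivial element survives in some
quotient which is a finite $2$-group.  By taking products of such quotients,
we see that each finite subset then maps injectively to one of them.

A nontrivial finite $2$-group has a central element of order~$2$.  By
induction, every finite $2$-group $P$ has a chain
$P=P_0\supset P_1\supset\dots\supset P_k=\{1\}$ of subgroups, all normal
in~$P$, with $[P_j:P_{j+1}]=2$.

\section{Extensions and limits of groups}\label{s:limits}

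\begin{lemma}\label{l:balls}
Let $K$, $L$ and $K_0\supseteq K_1\supseteq\cdots$ be normal subgroups
of~$\cG$.
\begin{enumerate}[\upshape(i)]
\item If $K\subseteq L$, then $v_L\le v_K\le [L:K]\,v_L$.
\item If $K\cap B(2r)=L\cap B(2r)$, then $v_K(n)=v_L(n)$ for all $n\le r$.
\item If $K=\bigcap K_i$, then for each $n$ we have $v_K(n)=v_{K_i}(n)$ for
all large~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $\cG/K\toto\cG/L$ maps the ball of radius $n$ onto the ball
of radius~$n$, and its fibers have size $[L:K]$.  This gives~(i).  Two
elements $u,w\in B(n)$ lie in the same coset of $K$ exactly when
$u^{-1}w\in K\cap B(2n)$, which gives~(ii).  Part~(iii) follows from~(ii),
since the finite sets $K_i\cap B(2n)$ decrease to $K\cap B(2n)$.
\end{proof}

\section{The Grigorchuk groups}\label{s:gri}

\subsection{The definition}
Identify the letters $0,1,2$ with the three epimorphisms
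$V\toto\langle a\rangle$, which kill $d,c,b$ respectively.  An infinite word
$\om=x_1x_2\ldots$ in these letters defines an action of $\cG$ on finite
binary strings.  The generator $a$ changes the first digit of a nonempty
string.  An element $s\in V$ fixes the strings which contain no~$0$, and
sends $1^{k-1}0\,u$ to $1^{k-1}0\,u'$, where $u'$ is the image of $u$ under
$x_k(s)\in\{1,a\}$.  Let $N_\om$ be the kernel of this action.  The
\emph{Grigorchuk group} is $\bG_\om=\cG/N_\om$.

If $\om$ is eventually constant, then $\bG_\om$ is virtually
abelian~\cite{Gri}, so its growth is not intermediate.  \emph{From now on,
$\om$ is not eventually constant.}  Each of $b,c,d$ is killed by only one
letter, so all four generators act nontrivially:
\begin{equation}\label{eq:base}
N_\om\cap B(1) \, = \, \{1\}.
\end{equation}

For a letter $x$, define a homomorphism $\psi_x:\cG\to\cG\wr\zz_2$ by
$$
\psi_x(a)=(\xi;1,1), \qquad \psi_x(s)=\bigl(1;x(s),s\bigr)
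\quad\text{for } s\in V.
$$
Let $\om=x\om'$ and $\psi_x(w)=(\sigma;w_0,w_1)$.  As one sees on the
generators, $\sigma$ is the action of $w$ on the first digit, and $w_0,w_1$
give its action on the remaining digits, through the action defined
by~$\om'$.  Hence
\begin{equation}\label{eq:rec}
w\in N_\om \quad\Longleftrightarrow\quad
\sigma=1 \ \text{ and } \ w_0,w_1\in N_{\om'}\,.
\end{equation}

\subsection{Growth lemmas}
We show that finitely many relations of $\bG_\om$ can always be satisfied in
a residually-$2$ group of exponential growth.

\begin{lemma}\label{l:free}
The group $\cG$ has exponential growth and is residually-$2$.
\end{lemma}

\begin{proof}
The $3^n$ products $as_1\cdots as_n$ with $s_i\in\{b,c,d\}$ are distinct,
which proves the first claim.  The second is a special case of a theorem of
Gruenberg~\cite{Gru}; we include a proof by the method of
Magnus~\cite{Mag}.  The group algebra $\mathbb{F}_2[\cG]$ is generated by
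$X=a-1$, $Y=b-1$ and $Z=c-1$, with defining relations $X^2=Y^2=Z^2=0$ and
$YZ=ZY$.  These are homogeneous, so the algebra is graded.  Let $I_k$ be the
ideal spanned by the monomials of degree at least~$k$.  Reduction modulo
$I_k$ maps $\cG$ into the finite $2$-group $1+I_1/I_k$.  Since
$\bigcap I_k=0$, each $w\ne1$ has nontrivial image for large~$k$.
\end{proof}

\begin{lemma}\label{l:cover}
For every $m\ge0$ there is an epimorphism $\pi:\cG\toto H$ onto a
residually-$2$ group of exponential growth, such that
$N_\om\cap B(2^m)\subseteq\ker\pi$.
\end{lemma}

\begin{proof}
We use induction on~$m$, for all $\om$ at once.  For $m=0$ the identity map
of $\cG$ works, by~\eqref{eq:base} and Lemma~\ref{l:free}.  To pass from $m$
to $m+1$, write $\om=x\om'$, and let $\pi':\cG\toto H'$ be the epimorphism
for $\om'$ and~$m$.  Let $\pi$ be the composition
$$
\cG \ \xrightarrow{\ \psi_x\ } \ \cG\wr\zz_2 \ \longrightarrow \
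H'\wr\zz_2\,,
$$
where the second map is induced by~$\pi'$, and let $H=\pi(\cG)$.

A nontrivial element of $H'\wr\zz_2$ survives in $P\wr\zz_2$ for some finite
$2$-group quotient $P$ of~$H'$.  So $H$ is residually-$2$.

Choose $t\in V$ with $x(t)=a$, so that $\psi_x(ata)=(1;t,a)$.  Given
$u\in B(n)$, replace each $a$ by $ata$ in a shortest word for~$u$.  The
result is an element of $B(3n)$ which $\psi_x$ sends to $(1;*,u)$.  Hence
$\ga_H(3n)\ge\ga_{H'}(n)$, and $H$ has exponential growth.

Finally, let $w\in N_\om\cap B(2^{m+1})$.  By~\eqref{eq:rec} we have
$\psi_x(w)=(1;w_0,w_1)$ with $w_0,w_1\in N_{\om'}$.  A shortest word for $w$
alternates between $a$ and letters from $\{b,c,d\}$, so it contains at most
$2^m$ of the latter.  Each of these contributes at most one letter to each
of $w_0,w_1$, and $a$ contributes none.  Thus
$w_0,w_1\in N_{\om'}\cap B(2^m)\subseteq\ker\pi'$, and $\pi(w)=1$.
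\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Put $N=N_\om$, so that $\ga=v_N$.  The next lemma performs one step of the
construction.  Its proof is in Section~\ref{s:lemma}.

\begin{lemma}[Main Lemma]\label{l:main}
Let $f$ be subexponential and let $r\in\nn$.  Let $K\subseteq N$ be a normal
subgroup of $\cG$ such that $v_K(n)<f(n)$ for all $n>r$.  Then $K$ has a
subgroup $K'$ of finite index, normal in~$\cG$, such that:
\begin{enumerate}[\upshape(a)]
\item $v_{K'}(n)=v_K(n)$ for all $n\le r$,
\item $v_{K'}(n)<f(n)$ for all $n>r$,
\item $v_{K'}(n)\ge f(n)/2$ for some $n>r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $r_0$ such that $\ga(n)<f(n)$ for all $n>r_0$.  We construct radii
$r_0<r_1<\cdots$ and normal subgroups $N=K_0\supseteq K_1\supseteq\cdots$
of~$\cG$, each of finite index in~$N$, such that
\begin{equation}\label{eq:upper}
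v_{K_i}(n) \, < \, f(n) \quad\text{for all } n>r_0 .
\end{equation}
This holds for $i=0$.  Given $K_{i-1}$ and $r_{i-1}$, use $\ga=o(g)$ to
choose $r_i>r_{i-1}$ with
$$
[N:K_{i-1}]\,\ga(r_i) \, < \, g(r_i).
$$
Apply the Main Lemma to $K=K_{i-1}$ and $r=r_i$, and put $K_i=K'$.  By (a)
and~(b), inequality~\eqref{eq:upper} persists.  By~(c), there is $n_i>r_i$
with $v_{K_i}(n_i)\ge f(n_i)/2$.

Let $\Ga=\cG/\bigcap K_i$ and $h=\ga_\Ga$.  By Lemma~\ref{l:balls}, for each
$n$ the sequence
$$
\ga(n) \, = \, v_{K_0}(n) \, \le \, v_{K_1}(n) \, \le \, v_{K_2}(n)
\, \le \, \cdots
$$
is eventually equal to~$h(n)$.  This gives~(4), and together
with~\eqref{eq:upper} it gives~(1).  It also gives $h(n_i)\ge f(n_i)/2$,
which proves~(2) since $n_i\to\infty$.  Finally, by~(a), none of the steps
$i,i+1,\ldots$ changes the size of the ball of radius~$r_i$.  Therefore
$$
h(r_i) \, = \, v_{K_{i-1}}(r_i) \, \le \, [N:K_{i-1}]\,\ga(r_i)
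\, < \, g(r_i)
$$
for all $i\ge1$, which proves~(3).
\end{proof}

\section{Proof of Main Lemma~\ref{l:main}}\label{s:lemma}

Take $\pi:\cG\toto H$ from Lemma~\ref{l:cover}, with $2^m\ge2r$.  Since $H$
has exponential growth and $f$ is subexponential, we have
$\ga_H(R)\ge f(R)$ for some $R>r$.  Choose a finite $2$-group quotient $P$
of~$H$ to which the ball of radius $R$ maps injectively, and let $M$ be the
kernel of $\cG\toto P$.  Then
$$
K\cap B(2r) \, \subseteq \, M
\qquad\text{and}\qquad
v_M(R) \, \ge \, f(R).
$$
By Subsection~\ref{ss:two}, there are normal subgroups
$\cG=M_0\supset M_1\supset\dots\supset M_k=M$ of $\cG$ with
$[M_j:M_{j+1}]=2$.  Put $L_j=K\cap M_j$.  These subgroups are normal
in~$\cG$, have finite index in~$K$, and satisfy $[L_j:L_{j+1}]\le2$.  Since
$L_j\cap B(2r)=K\cap B(2r)$, all of them have property~(a), by
Lemma~\ref{l:balls}(ii).

Property~(b) holds for $L_0=K$ by assumption.  It fails for~$L_k$, because
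$v_{L_k}(R)\ge v_M(R)\ge f(R)$.  So there is $j$ such that (b) holds for
$L_j$ and fails for~$L_{j+1}$.  By Lemma~\ref{l:balls}(i), for some $n>r$ we
then have
$$
f(n) \, \le \, v_{L_{j+1}}(n) \, \le \, 2\,v_{L_j}(n).
$$
Thus $K'=L_j$ has property~(c) as well. \qed

\section{Generalizations}\label{s:gen}

The same proof works over any finitely generated group which maps
onto~$\bG_\om$.

\begin{thm}\label{t:gen}
Let $G$ be a finitely generated group with a quotient isomorphic to a
Grigorchuk group $\bG_\om$ of intermediate growth, and let $\ga$ be the
growth function of $G$ in any finite symmetric generating set.  Suppose that
$f,g:\nn\to\rr_{>0}$ satisfy $\ga=o(f)$ and $\ga=o(g)$, and that $f$ is
subexponential.  Then some finitely generated group has a growth function
satisfying {\upshape(1)--(4)} of Theorem~\ref{t:main}.
\end{thm}

\begin{proof}
Write $G=F/N$, where $F$ is free on the given generators.
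Lemma~\ref{l:balls} holds with $F$ in place of~$\cG$, by the same proof.
The only other fact about the pair $(\cG,N_\om)$ used in
Sections~\ref{s:proof} and~\ref{s:lemma} is Lemma~\ref{l:cover}.  So it
suffices to show that every finite set $W\subseteq N$ is killed by an
epimorphism from $F$ onto a residually-$2$ group of exponential growth.

Lift $F\toto G\toto\cG/N_\om$ to a homomorphism $\theta:F\to\cG$.  For each
$z\in\{a,b,c,d\}$ choose $u_z\in F$ with $z^{-1}\theta(u_z)\in N_\om$.  The
four elements $z^{-1}\theta(u_z)$ and the set $\theta(W)$ form a finite
subset of~$N_\om$.  For large~$m$, it is killed by the map $\pi:\cG\toto H$
of Lemma~\ref{l:cover}.  Then $\pi\theta:F\to H$ kills~$W$, and it is onto
because $\pi\theta(u_z)=\pi(z)$.
\end{proof}

For instance, $G$ can be any finitely generated permutational wreath product
$A\wr_X\bG_\om$ of subexponential growth, as in~\cite{BE1,BE2,Bri}.  The
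case $A=\zz_2$ gives \cite[Theorem~10.1]{KP}.  The extension to infinite~$A$
was proposed in~\cite[\S 10.2]{KP}, assuming that $A$ is a limit of finite
groups.  That assumption is not needed here.

\section{Historical remarks and open problems}\label{s:fin}

\subsection{}
The idea of producing fast growth at selected radii by approximating
$\bG_\om$ with groups of exponential growth is due to
Grigorchuk~\cite[\S 7]{Gri}.  A Baire category version is given
in~\cite{BGV}.  These arguments yield oscillation, but no prescribed upper
bound at the peaks.

\subsection{}
Intersecting normal subgroups of $\cG$ amounts to taking diagonal products
of the quotients.  Diagonal products of finite groups converging to a
Grigorchuk group were used by Erschler~\cite{Ers2} and in~\cite{KP}, and
were studied further in~\cite{Zhe}.  The alternation of slow and fast radii
in Section~\ref{s:proof} follows~\cite[\S\S 7--8]{KP}.

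There is also an intermediate value argument in~\cite[\S 9]{KP}, which is
the closest precursor of Section~\ref{s:lemma}.  One step of that argument
takes the product of two groups, and may square the growth function.  One
step of ours is a central extension with kernel of order at most~$2$.
Central extensions of the first Grigorchuk group were used for a different
purpose in~\cite{Ers1}.

\subsection{}
Lemma~\ref{l:cover} is a variant of the theorem that every finitely
presented group mapping onto $\bG_\om$ is large.  This was proved by
Grigorchuk and de~la~Harpe~\cite{GH} for the first Grigorchuk group, and by
Benli, Grigorchuk and de~la~Harpe~\cite{BGH} in general.  The contraction
argument in our proof goes back to~\cite{Gri}.  The passage from $H'$ to $H$
is the functor $F_x$ of~\cite[\S 5]{KP}, where the substitution
$a\mapsto ata$, familiar from Lysenok's presentation~\cite{Lys}, is also
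used to bound growth from below.

\subsection{}
The group $\Ga$ of Theorem~\ref{t:main} is residually-$2$.  Indeed,
$\bigcap K_i$ is the intersection of $N_\om$ with normal subgroups of
$2$-power index in~$\cG$, and $\bG_\om$ is residually-$2$ because it acts
faithfully on the binary rooted tree.

\subsection{}
Can the constant $1/2$ in Theorem~\ref{t:main} be replaced by $1-o(1)$\,?
Our argument does not decide this, since it gives no control within a single
extension of order~$2$.

\subsection{}
Kassabov and Pak conjectured that oscillation can be produced over every
group $G$ of intermediate growth~\cite[Conjecture~10.2]{KP}.  We do not
prove this.  Our method applies whenever each finite set of relations of $G$
holds in a residually-$2$ group of exponential growth on the same
generators.  It works equally well for residually-$p$ groups, with $f/p$ in
place of~$f/2$.  It would be interesting to know which groups of
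intermediate growth have this property for some prime~$p$.

\end{document}
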